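\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Fbar}{\overline{\mathbf{F}}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Ordinary varieties over a fixed finite field]{Ordinary hypersurfaces of every degree\\ and ordinary curves of every genus\\ over a fixed finite field}
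\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\F_q$ be a finite field of characteristic $p$. We prove that if $q/p$ is large
in terms of $n$ alone, then $\PP^n$ contains a smooth ordinary hypersurface over
$\F_q$ of every degree. Thus Illusie's theorem that the generic hypersurface is
ordinary is witnessed in all degrees over a single finite field, and over $\F_{p^2}$
if $p$ is large. For hyperelliptic curves no extension is needed: ordinary ones exist
over $\F_p$ for every prime $p$ and every genus $g$. For all but finitely many pairs
$(p,g)$ with $p\geq7$ and $g\geq2$ they can be chosen without extra automorphisms,
which answers the ordinary case of a question of Zhu for these pairs. The proof
finds a monomial with bounded exponents in the product of the Hasse polynomials and
a resultant, and applies the Combinatorial Nullstellensatz.
\end{abstract}

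\maketitle

\section{Introduction}

Let $X\subset\PP^n$, $n\geq2$, be a smooth hypersurface of degree $d$ over a finite
field $\F_q$ of characteristic $p$. By the Weil conjectures \cite{Dwork1962,Deligne1974}
there are algebraic integers $\alpha_1,\dots,\alpha_b$, permuted by
$\alpha\mapsto q^{n-1}/\alpha$, with
\begin{equation}\label{eq:weil}
  \#X(\F_{q^\nu})=1+q^\nu+\dots+q^{(n-1)\nu}+(-1)^{n-1}\sum_{j=1}^{b}\alpha_j^\nu
  \qquad(\nu\geq1).
\end{equation}
Their number is the sum $b=h_0+\dots+h_{n-1}$ of the primitive Hodge numbers
\begin{equation}\label{eq:hodge}
  h_i=\#\bigl\{s\in\{1,\dots,d-1\}^{n+1}: s_0+\dots+s_n=(i+1)d\bigr\}.
\end{equation}
Fix a $p$-adic valuation $v$ with $v(q)=1$. The numbers $v(\alpha_j)$ are the
\emph{slopes} of $X$, and $X$ is \emph{ordinary} if each integer $i$ occurs exactly
$h_i$ times among them, that is, if the Newton and Hodge polygons coincide. This
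agrees with ordinarity in the sense of Bloch and Kato \cite[\S7]{BlochKato1986}. A
curve of genus $g$ is ordinary if its Jacobian has $p$-rank $g$; for plane curves the
two definitions are the same.

Illusie \cite{Illusie1990} proved that the generic hypersurface of degree $d$ is
ordinary, answering a question of Dwork and Mazur (see \cite{Mazur1972}). Hence
ordinary hypersurfaces of degree $d$ exist over some finite field. That field depends
on $d$, however, and a nonempty open set of forms need not have a point over a given
$\F_q$. Does one field serve for all degrees? For smoothness this is answered by
Poonen's Bertini theorem \cite{Poonen2004}, but ordinarity is not a local condition on
$X$, and the sieve used there does not apply to it. Our main result gives such a field.

\begin{theorem}\label{thm:main}
Let $n\geq2$, and put $\kappa=\lfloor n/2\rfloor$ and
$C(n)=\binom{2^{n+1}+\kappa}{\kappa-1}$. Let $q$ be a power of a prime $p$ with
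\begin{equation}\label{eq:threshold}
  q>C(n)\,(p-1)+(n+1)!\,.
\end{equation}
Then for every $d\geq1$ there is a smooth ordinary hypersurface of degree $d$ in
$\PP^n$ over $\F_q$.
\end{theorem}

If $q$ is not prime, then $q/p\geq\sqrt q$. So for given $n$ the theorem covers all but
finitely many finite fields that are not prime fields. Since $C(2)=C(3)=1$, the only
non-prime $q$ it omits are $q=4$ for plane curves and $q\in\{4,8,9,16,25\}$ for
surfaces in $\PP^3$. It covers no prime field; we explain the obstacle in
Section~\ref{sec:remarks}.

For hyperelliptic curves we do reach the prime field.

\begin{theorem}\label{thm:hyp}
Let $p$ be a prime and $g\geq2$.
\begin{enumerate}
\item There is an ordinary hyperelliptic curve of genus $g$ over $\F_p$.
\item If $(p/5)^{g-1}>10\,(2g+2)^8$, there is such a curve whose only automorphisms
over $\Fbar_p$ are the identity and the hyperelliptic involution.
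\end{enumerate}
\end{theorem}

Zhu \cite[Question~2]{Zhu2006} asked whether there is a hyperelliptic curve over $\F_p$
of given genus $g$ and $p$-rank $r$ without extra automorphisms. She settled the case
$p=2$, and pointed out that no general way of obtaining curves over $\F_p$ of prescribed
genus and $p$-rank was known. Part~(1) solves this existence problem for $r=g$ and all
$p$ and $g$. Part~(2) answers her question for $r=g$ and $p\geq7$, apart from finitely
many pairs $(p,g)$.

Most earlier work concerns generic members of families. Koblitz \cite{Koblitz1975}
showed that the generic hypersurface has an invertible Hasse--Witt matrix, and Wan
\cite{Wan1993,Wan2004} proved generic ordinarity theorems by decomposing Newton
polytopes. Miller \cite{Miller1972} gave generically ordinary one-parameter families of
hyperelliptic curves, and Zhu \cite{Zhu2026} recently proved Katz's conjecture that the
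family $y^2=x^d-dx+t$ is generically ordinary for large $p$. Over $\Fbar_p$, hyperelliptic
curves of prescribed $p$-rank, and such curves without extra automorphisms, were obtained
in \cite{GlassPries2005,AGP2008}. Over a fixed field, the examples known to us are of a
special kind. The Fermat hypersurface is ordinary if $d$ divides $p-1$. Artin--Schreier
curves over $\F_p$ give genera that are multiples of $p-1$; see
\cite{TafazolianKazemifard2026} for the current state. The proportion of ordinary
hyperelliptic curves is studied experimentally in \cite{CEZB2013} and, in characteristic
three, by exact counting in \cite{GTW2024}. We know of no earlier result that bounds the
field in Theorem~\ref{thm:main} independently of $d$.

\subsection*{Outline of the argument}
A form $f$ defines a smooth ordinary hypersurface as soon as a certain polynomial in its
coefficients does not vanish. This polynomial is the product of a resultant and of
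$\kappa$ Hasse polynomials (Proposition~\ref{prop:criterion}). Its degree has order
$p\,d^n$, so it could a priori vanish at all points over $\F_q$. To exclude this, it is
enough that its initial monomial has all exponents smaller than $q$
(Lemma~\ref{lem:footprint}). We weight the coefficients of $f$ by a convex function that
triangulates the Newton polytope, and compute the initial monomials of the factors
(Lemma~\ref{lem:resultant} and Proposition~\ref{prop:initial}). Isolating a term of a
Hasse polynomial is an established way to show that it is not the zero polynomial; see
\cite{Wan2004,AdolphsonSperber2017,Zhu2026}. The additional point here is that the exponent of each
coefficient depends only on the simplices around the corresponding vertex, and is
therefore bounded independently of $d$. For hyperelliptic curves the exponents are at most
$(p+3)/2$, which is smaller than $p$ for $p\geq5$.

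\section{Preliminaries on initial monomials}\label{sec:prelim}

Fix integers $n\geq0$ and $d\geq1$; the values $n=0,1$ are needed only as auxiliary cases.
We write $\N=\{0,1,2,\dots\}$, and $|s|$ for the sum of the entries of a vector $s$.

\begin{notation}\label{not:weights}
Let
\[
  A\defeq\{u\in\N^{n+1}:|u|=d\},\qquad M\defeq\{s\in\N^{n+1}: d\text{ divides }|s|\},
\]
and call $w(s)\defeq|s|/d$ the \emph{level} of $s\in M$. A form of degree $d$ is written
$f=\sum_{u\in A}a_ux^u$. Put $y_i(u)\defeq u_0+\dots+u_{i-1}$ for $0\leq i\leq n$, so that
$y_0=0$, and let $\mathcal L$ be the set of linear forms $y_j-y_i$ with $0\leq i<j\leq n$.
The \emph{weights} of $u\in A$ and of $m\in\N^A$ are
\[
  \omega(u)\defeq\sum_{\ell\in\mathcal L}\ell(u)^2,\qquad
  \omega(m)\defeq\sum_{u\in A}m_u\,\omega(u).
\]
The monomial $a^m=\prod_ua_u^{m_u}$ is given the weight $\omega(m)$.
\end{notation}

A polynomial $P$ in the $a_u$ has \emph{initial monomial} $a^t$ if $a^t$ occurs in $P$ with
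nonzero coefficient and all other monomials of $P$ have larger weight. Over a field, initial
monomials multiply. The following lemma is the footprint bound \cite{GeilHoholdt2000}, a
counting form of Alon's Combinatorial Nullstellensatz \cite[Theorem~1.2]{Alon1999}.

\begin{lemma}[Nonvanishing]\label{lem:footprint}
Let $P\in\F_q[a_u:u\in A]$ be homogeneous with initial monomial $a^t$, and suppose that
$t_u<q$ for all $u$. Then $P$ is nonzero at no fewer than $\prod_{u}(q-t_u)$ points of $\F_q^A$.
\end{lemma}

\begin{proof}
Order monomials by degree, then by $-\omega$, then lexicographically. This order is
compatible with multiplication, and $a^t$ is the largest monomial of $P$. For $m\in\N^A$
with $m_u<q-t_u$ for all $u$, the largest monomial of $a^mP$ is $a^{m+t}$, whose exponents
are smaller than $q$. Replacing $a_u^q$ by $a_u$ lowers the degree, so $a^{m+t}$ remains the
largest monomial after reduction modulo all $a_u^q-a_u$. Hence the polynomials $a^mP$ define
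linearly independent functions on $\F_q^A$. All of them are supported on the set where $P\neq0$.
\end{proof}

Call $u,u'\in A$ \emph{adjacent} if $|\ell(u)-\ell(u')|\leq1$ for all $\ell\in\mathcal L$.
Equivalently, the differences $y_i(u)-y_i(u')$, $1\leq i\leq n$, lie all in $\{0,1\}$ or all in
$\{0,-1\}$. In particular at most $2^{n+1}-1$ elements, including $u$ itself, are adjacent to $u$.
A \emph{decomposition} of $s\in M$ is an $m\in\N^A$ with $\sum_um_uu=s$; it has $|m|=w(s)$
parts. We call $m$ \emph{standard} if any two elements of its support are adjacent. Standard
decompositions are the sorted monomials of \cite[Chapter~14]{Sturmfels1996}.

\begin{lemma}[Standard decompositions]\label{lem:standard}
Every $s\in M$ has a unique standard decomposition $m(s)$. All other decompositions of $s$
have weight larger than $\omega(m(s))$.
\end{lemma}

\begin{proof}
We may assume $k\defeq w(s)\geq1$. The coordinates $y_1,\dots,y_n$ identify $A$ with the set
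of lattice points of the simplex
\[
  \Delta\defeq\{y\in\R^n:0\leq y_1\leq\dots\leq y_n\leq d\}.
\]
Define $u^{(0)},\dots,u^{(k-1)}\in A$ by $y_i(u^{(j)})=\lfloor(y_i(s)+j)/k\rfloor$. Their sum
is $s$. For $\ell\in\mathcal L$, the integer $\ell(u^{(j)})$ differs from $\ell(s)/k$ by less
than $1$. So this decomposition is standard.

In any standard decomposition the $k$ values of $y_i$ differ by at most $1$ and have sum
$y_i(s)$, so they are determined as a multiset. Adjacent elements are comparable in all
coordinates $y_i$ at once, so the parts can be listed with every $y_i$ nondecreasing. This
determines the parts.

Finally, $k$ integers with a given sum have the least sum of squares exactly when they differ
pairwise by at most $1$. Applying this to the values of each $\ell\in\mathcal L$ gives the last
assertion.
\end{proof}

The hyperplanes $\ell=c$, with $\ell\in\mathcal L$ and $c\in\Z$, cut $\R^n$ into the alcoves of
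type $A_n$. These are unimodular lattice simplices, and every lattice point is a vertex of
$(n+1)!$ of them. The alcoves contained in $\Delta$ form a triangulation $\mathcal T$ of $\Delta$
with vertex set $A$. Let $\varphi(u)\leq(n+1)!$ be the number of $n$-simplices of $\mathcal T$
with vertex $u$.

\begin{lemma}[Smoothness]\label{lem:resultant}
Let $n\geq1$. There is a homogeneous polynomial $R\in\F_p[a_u:u\in A]$ with initial monomial
$\prod_ua_u^{\varphi(u)}$ such that $f=0$ is a smooth hypersurface whenever $R(a)\neq0$.
\end{lemma}

\begin{proof}
Let $R$ be the reduction modulo $p$ of the resultant of $n+1$ forms of degree $d$
\[
  E_A\defeq\Res\Bigl(f,\;x_1\frac{\partial f}{\partial x_1},\;\dots,\;
  x_n\frac{\partial f}{\partial x_n}\Bigr)\in\Z[a_u:u\in A].
\]
A singular point of $f=0$ is a common zero of these forms, and so forces $R(a)=0$.

The polynomial $E_A$ is the principal $A$-determinant of Gelfand, Kapranov and Zelevinsky. We use
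their description of its extreme terms \cite[Chapter~10, Theorem~1.4, and Chapter~7,
Theorem~1.7]{GKZ1994}. Suppose that a weight on $A$ extends to a convex piecewise linear function
on $\Delta$ whose domains of linearity form a triangulation with vertex set $A$. Then $E_A$ has
exactly one term of least weight, namely
\[
  \pm\prod_{\tau}\Bigl(\operatorname{Vol}(\tau)\prod_{u\text{ vertex of }\tau}a_u\Bigr)^{\operatorname{Vol}(\tau)},
\]
where $\tau$ runs over the $n$-simplices and unimodular simplices have volume $1$.

Let $\theta\colon\R\to\R$ interpolate $c\mapsto c^2$ linearly between consecutive integers. Then
$\sum_{\ell\in\mathcal L}\theta\circ\ell$ is a convex extension of $\omega$, and its domains of
linearity are the alcoves. So the term of least weight is $\pm\prod_ua_u^{\varphi(u)}$, and it
survives modulo $p$.
\end{proof}

\section{From point counts to Hasse polynomials}\label{sec:counts}

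This section derives a criterion for ordinarity from Dwork's trace formula. The method is that of
\cite{Dwork1962} and \cite{Wan1993,Wan2004}; we include proofs because we need the exact shape of
the polynomials involved.

Let $E(T)=\exp\bigl(\sum_{i\geq0}T^{p^i}/p^i\bigr)=\sum_j\lambda_jT^j\in\Z_p[[T]]$ be the
Artin--Hasse series, with $\lambda_j=0$ for $j<0$. For $s\in M$ put
\[
  F_s\defeq\sum_{m\text{ a decomposition of }s}\ \Bigl(\prod_{u\in A}\lambda_{m_u}\Bigr)a^m ,
\]
and put $F_s=0$ if $s$ has a negative entry. The $k$-th \emph{Hasse polynomial} is
\begin{equation}\label{eq:hasse}
  H_k\defeq\det\bigl(F_{ps-r}\bigr)_{s,r\in M,\ w(s),\,w(r)\leq k}\ \bmod p .
\end{equation}
It is homogeneous, since $F_{ps-r}$ is homogeneous of degree $pw(s)-w(r)$.

Now let $f$ be a form over $\F_q$, $q=p^e$, and let $\hat a$ be the vector of Teichm\"uller lifts of
its coefficients. Let $\pi$ be a zero of $\sum_iT^{p^i}/p^i$ with $v(\pi^{p-1})=v(p)$. Define matrices
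indexed by $M$ by
\[
  \Phi_i\defeq\bigl(\pi^{(p-1)w(s)}F_{ps-r}(\hat a^{p^i})\bigr)_{s,r},\qquad
  \Psi\defeq\Phi_{e-1}\cdots\Phi_1\Phi_0 .
\]
Their rows tend to zero, so they have traces and Fredholm determinants \cite{Serre1962}. For
$I\subseteq\{0,\dots,n\}$ let $M_I$ be the set of $s\in M$ whose support is exactly $I$. If
$F_{ps-r}\neq0$, the support of $r$ is contained in that of $s$. So all the matrices above are block
triangular with respect to the sets $M_I$. We write $\Psi_I$ for the diagonal blocks of $\Psi$. The
block $\Psi_I$ involves only the monomials of $f$ in the variables $x_i$, $i\in I$, and
$\Psi_\emptyset=(1)$.

\begin{lemma}[Trace formula]\label{lem:trace}
Let $Q=q^\nu$, and let $\psi$ be a nontrivial additive character of $\F_Q$. Then
\begin{equation}\label{eq:dwork}
  \sum_{z\in\F_Q^\times}\ \sum_{x\in(\F_Q^\times)^{n+1}}\psi\bigl(zf(x)\bigr)=(Q-1)^{n+2}\Tr\Psi^\nu .
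\end{equation}
Consequently the zero locus $X\subseteq\PP^n$ of $f$ satisfies
\begin{equation}\label{eq:count}
  \#X(\F_Q)=1+Q+\dots+Q^n+\sum_{I\neq\emptyset}(Q-1)^{\#I}\,Q^{\,n-\#I}\,\Tr\Psi_I^\nu .
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:dwork} does not depend on $\psi$. By Dwork's splitting lemma
\cite[\S4]{Dwork1962} we may take $\psi(z)=\prod_{0\leq i<e\nu}E(\pi\hat z^{p^i})$. Then
\[
  \psi\bigl(zf(x)\bigr)=\prod_{0\leq i<e\nu}\ \sum_{t_i\in M}
  \pi^{w(t_i)}F_{t_i}(\hat a^{p^i})\bigl(\hat z^{w(t_i)}\hat x^{t_i}\bigr)^{p^i}.
\]
Summing over $z$ and $x$ leaves, with a factor $(Q-1)^{n+2}$, the terms for which
$\sum_ip^it_i=(Q-1)s_0$ with $s_0\in M$. For such a term, $s_0+\sum_{i<j}p^it_i$ has nonnegative entries
and equals $Qs_0-\sum_{i\geq j}p^it_i$, so it is $p^js_j$ with $s_j\in M$. The surviving terms thus
correspond to the sequences $s_0,\dots,s_{e\nu}=s_0$ in $M$, by $t_i=ps_{i+1}-s_i$. As
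$\sum_iw(t_i)=(p-1)\sum_iw(s_{i+1})$, their sum is $\Tr\Psi^\nu$.

For $J\neq\emptyset$ let $X_J\subseteq X$ be the locus where exactly the coordinates in $J$ are nonzero.
Apply \eqref{eq:dwork} to the variables in $J$, add the terms with $z=0$, and divide by $Q-1$. This gives
\[
  Q\cdot\#X_J(\F_Q)=(Q-1)^{\#J-1}+(Q-1)^{\#J}\Bigl(1+\sum_{\emptyset\neq I\subseteq J}\Tr\Psi_I^\nu\Bigr).
\]
Now sum over $J$, using $\sum_{J\supseteq I}(Q-1)^{\#J}=(Q-1)^{\#I}Q^{n+1-\#I}$.
\end{proof}

We record slopes in generating series with nonnegative rational exponents. A congruence modulo $T^c$ means
that the terms with exponent smaller than $c$ agree. Put
\[
  S_I(T)\defeq\sum_\beta T^{v(\beta)},\qquad W_I(T)\defeq\sum_{s\in M_I}T^{w(s)},
\]
where $\beta$ runs over the reciprocal zeros of $\det(1-T\Psi_I)$, with multiplicity.

\begin{lemma}[Slopes of the blocks]\label{lem:slopes}
Let $\kappa\geq1$. If $H_k(a)\neq0$ for $1\leq k\leq\kappa$, then $S_I\equiv W_I\pmod{T^{\kappa+1}}$ for all
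$I\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $\mu(N)$ be the sum of the $N$ smallest levels of elements of $M_I$. By the Cauchy--Binet formula, the
coefficient of $T^N$ in $\det(1-T\Psi_I)$ is
\[
  c_N=(-1)^N\sum_{B_0,\dots,B_{e-1}}\ \prod_{i=0}^{e-1}\det(\Phi_i)_{B_{i+1},B_i},
\]
where the $B_i$ are $N$-element subsets of $M_I$ and $B_e=B_0$. A minor with rows $B$ has valuation at least
$\frac1e\sum_{s\in B}w(s)$. Hence $v(c_N)\geq\mu(N)$.

Let $1\leq k\leq\kappa$, let $B=\{s\in M_I:w(s)\leq k\}$, and put $N_k=\#B$. Then $B$ is the only subset of size $N_k$
whose levels add up to $\mu(N_k)$. By block triangularity, $\det(F_{ps-r})_{s,r\in B}$ is a factor of $H_k$ modulo
$p$, so its values at the points $\hat a^{p^i}$ are units. The term with all $B_i=B$ therefore has valuation exactly
$\mu(N_k)$, and all other terms have larger valuation. So $v(c_{N_k})=\mu(N_k)$.

The Newton polygon of $\det(1-T\Psi_I)$ thus lies on or above the convex polygon $\mu$, and meets it at
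$0,N_1,\dots,N_\kappa$. Since $\mu$ is linear between these points, the two polygons agree up to $N_\kappa$. All later
slopes of $\mu$, and hence of the Newton polygon, are at least $\kappa+1$.
\end{proof}

\begin{proposition}[Criterion for ordinarity]\label{prop:criterion}
Let $n\geq2$ and $\kappa=\lfloor n/2\rfloor$. If the hypersurface $X$ defined by $f$ is smooth and $H_k(a)\neq0$ for
$1\leq k\leq\kappa$, then $X$ is ordinary.
\end{proposition}

\begin{proof}
Equations \eqref{eq:weil} and \eqref{eq:count} give two expressions for the zeta function of $X$ as a $p$-adic
meromorphic function. Comparing the valuations of zeros and poles, we find that $S(T)\defeq\sum_jT^{v(\alpha_j)}$
satisfies
\[
  (-1)^{n-1}S(T)=T^n+\sum_{I\neq\emptyset}(T-1)^{\#I}\,T^{\,n-\#I}\,S_I(T).
\]
As $n-\#I\geq-1$, Lemma~\ref{lem:slopes} allows us to replace $S_I$ by $W_I$ modulo $T^\kappa$.

Put $T=Z^d$, and write $[\,\cdot\,]_d$ for the part of a series in $Z$ with exponents divisible by $d$. Then
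$W_I=\bigl[(Z/(1-Z))^{\#I}\bigr]_d$. The term $T^n$ plays the role of $I=\emptyset$, and the binomial theorem gives
\begin{align*}
  (-1)^{n-1}S(T)&\equiv T^{-1}\Bigl[\Bigl(T+\frac{(T-1)Z}{1-Z}\Bigr)^{n+1}\Bigr]_d\\
  &=(-1)^{n+1}\,T^{-1}\bigl[(Z+Z^2+\dots+Z^{d-1})^{n+1}\bigr]_d \pmod{T^\kappa}.
\end{align*}
By \eqref{eq:hodge} this says that $S(T)\equiv\sum_ih_iT^i\pmod{T^\kappa}$.

Both sides are invariant under replacing each exponent $c$ by $n-1-c$. So they also agree in all exponents larger than
$n-1-\kappa$. For even $n$ this accounts for every exponent. For odd $n$ only the exponent $\kappa$ is left, and there the
coefficients agree because both sides take the value $b$ at $T=1$.
\end{proof}

\section{The initial monomial of a Hasse polynomial}\label{sec:initial}

We begin with the case of one variable, from which the general case will follow by a tensor product. The lemma is known,
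and the determinant has even been evaluated exactly \cite{Schmidt}; we give a short proof of what we need.

\begin{lemma}[One variable]\label{lem:one-variable}
For every $k\geq0$, the determinant of $G_k\defeq(\lambda_{pi-j})_{0\leq i,j\leq k}$ is a $p$-adic unit.
\end{lemma}

\begin{proof}
Apply \eqref{eq:dwork} with $n=0$, $d=1$, $q=p$ and $f=x_0$. Then $\Psi=(\pi^{(p-1)i}\lambda_{pi-j})_{i,j\geq0}$, and the
left side is $-(Q-1)$. So $\Tr\Psi^\nu=1/(1-p^\nu)$ for all $\nu$, which means that
\[
  \det(1-T\Psi)=\prod_{i\geq0}(1-p^iT).
\]
The coefficient of $T^{k+1}$ on the right has valuation $0+1+\dots+k$. Up to sign it is the sum of the principal minors of
$\Psi$ of size $k+1$. All of them have larger valuation, except possibly $\pi^{(p-1)(0+1+\dots+k)}\det G_k$. Hence $\det G_k$
is a unit.
\end{proof}

\begin{proposition}[Initial monomial]\label{prop:initial}
The Hasse polynomial $H_k$ has the initial monomial
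\[
  \prod_{s\in M,\ w(s)\leq k}a^{(p-1)\,m(s)} .
\]
\end{proposition}

\begin{proof}
\emph{The entries.} Let $a^m$ occur in $F_{ps-r}$. Then $m+m(r)$ is a decomposition of $ps$. The standard decomposition of
$ps$ is $p\,m(s)$, because being standard depends only on the support. By Lemma~\ref{lem:standard},
\[
  \omega(m)\geq p\,\omega(m(s))-\omega(m(r)),
\]
with equality if and only if $m=p\,m(s)-m(r)$. The coefficient of this monomial in $F_{ps-r}$ is
$\prod_u\lambda_{p\,m_u(s)-m_u(r)}$. This product is zero if $p\,m(s)-m(r)$ has a negative entry.

\emph{The determinant.} Let $O=\{m(s):w(s)\leq k\}$, the set of standard $m\in\N^A$ with $|m|\leq k$. Adding the inequalities
above along a permutation, we see that every monomial of $H_k$ has weight at least $(p-1)\sum_{m\in O}\omega(m)$. The part of
$H_k$ of exactly this weight is
\[
  \det\Gamma\cdot\prod_{m\in O}a^{(p-1)m},\qquad
  \Gamma\defeq\Bigl(\prod_{u\in A}\lambda_{p\,m_u-m'_u}\Bigr)_{m,m'\in O}\bmod p .
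\]

\emph{The coefficient.} By Lemma~\ref{lem:one-variable}, all leading principal minors of $G_k$ are nonzero modulo $p$. So
$G_k=LU$ over $\F_p$, with $L$ lower triangular, $U$ upper triangular, and both invertible. Therefore
\[
  \Gamma_{m,m'}=\sum_{m''\in\{0,\dots,k\}^A}\ \prod_uL_{m_u,m''_u}\ \prod_uU_{m''_u,m'_u}.
\]
A nonzero term has $m''\leq m$ and $m''\leq m'$ entrywise. In particular $m''\in O$, as $O$ is closed under decreasing entries.
Thus $\Gamma$ is a product of two square matrices indexed by $O$. Both are triangular for any total order refining the entrywise
order, and their diagonal entries are nonzero. Hence $\det\Gamma\neq0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $P\defeq R\,H_1\cdots H_\kappa$. By Lemma~\ref{lem:resultant} and Proposition~\ref{prop:criterion}, every $a\in\F_q^A$ with
$P(a)\neq0$ defines a smooth ordinary hypersurface of degree $d$. By Lemma~\ref{lem:resultant} and Proposition~\ref{prop:initial},
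$P$ is homogeneous with initial monomial $a^t$, where
\[
  t_u=\varphi(u)+(p-1)\sum_{k=1}^{\kappa}\ \sum_{w(s)\leq k}m_u(s).
\]

If $m_u(s)>0$, then $m(s)$ is supported on the elements adjacent to $u$, of which there are at most $D\defeq2^{n+1}-1$. The double
sum is therefore at most
\[
  \sum_{k=1}^{\kappa}\ \sum_{m\in\N^D,\ |m|\leq k}m_1 .
\]
We have $\sum_{m\in\N^D}m_1T^{|m|}=T/(1-T)^{D+1}$. So this bound is the coefficient of $T^\kappa$ in $T/(1-T)^{D+3}$, which is
$\binom{D+\kappa+1}{\kappa-1}=C(n)$. Hence
\[
  t_u\leq(n+1)!+C(n)\,(p-1)<q
\]
for all $u$, and Lemma~\ref{lem:footprint} provides a point $a\in\F_q^A$ with $P(a)\neq0$.
\end{proof}

\section{The prime field \texorpdfstring{$q=p$}{q=p}}\label{sec:prime}

We turn to Theorem~\ref{thm:hyp}. Let $p$ be odd, and let $f\in\F_p[x]$ be squarefree of degree $2g+1$ or $2g+2$. The curve
$y^2=f(x)$ has genus $g$, and it is ordinary if and only if
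\begin{equation}\label{eq:cartier}
  H\defeq\det\bigl([x^{pi-j}]\,f^{(p-1)/2}\bigr)_{1\leq i,j\leq g}
\end{equation}
is nonzero, where $[x^c]$ denotes the coefficient of $x^c$; see \cite{Yui1978,AchterHowe2019}.

We use Notation~\ref{not:weights} with $n=1$ and $d=2g+2$, and identify binary forms with polynomials $f=\sum_{i=0}^da_ix^i$. The
variable $a_i$ has weight $i^2$.

\begin{proposition}[Counting ordinary equations]\label{prop:count}
Let $p\geq5$. There are at least
\[
  (p-1)^2\,(p-2)^{g+1}\Bigl(\frac{p-3}{2}\Bigr)^{g}
\]
squarefree polynomials $f\in\F_p[x]$ of degree $2g+2$ for which $y^2=f(x)$ is ordinary.
\end{proposition}

\begin{proof}
Put $h=(p-1)/2$. The $(i,j)$ entry in \eqref{eq:cartier} is the sum of the products $a_{k_1}\cdots a_{k_h}$ with
$k_1+\dots+k_h=pi-j$. By the Cauchy--Schwarz inequality such a product has weight at least $(pi-j)^2/h$, with equality only if
$k_1=\dots=k_h$. For a permutation $\sigma$ of $\{1,\dots,g\}$ we have
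\[
  \sum_i\bigl(pi-\sigma(i)\bigr)^2=(p-1)^2\sum_ii^2+p\sum_i\bigl(i-\sigma(i)\bigr)^2,
\]
and this is minimal only for the identity. In the $i$-th diagonal entry the bound is attained by $a_{2i}^h$, with coefficient $1$. So
$H$ has the initial monomial $\prod_{i=1}^ga_{2i}^h$.

The triangulation $\mathcal T$ consists of the unit intervals of $[0,d]$. So $R$ has the initial monomial
$a_0a_1^2\cdots a_{d-1}^2a_d$. Here $R$ is, up to sign, the product of $a_0a_d$ and the discriminant, so $R(a)\neq0$ implies that $f$ is
squarefree of degree $d$. The homogeneous polynomial $RH$ has the initial monomial
\[
  a_0\,a_{2g+2}\prod_{i=0}^{g}a_{2i+1}^{2}\prod_{i=1}^{g}a_{2i}^{(p+3)/2}.
\]
All exponents are smaller than $p$, and Lemma~\ref{lem:footprint} gives the result.
\end{proof}

\begin{lemma}[Extra automorphisms]\label{lem:aut}
Let $p$ be odd, $g\geq2$ and $d=2g+2$. There are at most $d^8p^{g+4}$ squarefree $f\in\F_p[x]$ of degree $d$ for which $y^2=f(x)$ has more than
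two automorphisms over $\Fbar_p$.
\end{lemma}

\begin{proof}
For such an $f$, some element of $\PGL_2(\Fbar_p)$ of prime order $l$ permutes the $d$ roots. It does so nontrivially, so $l\leq d$. If
$l\neq p$, it is conjugate to $x\mapsto\zeta x$. After a change of variables, $f$ then lies in the span of the monomials $x^i$, $i\leq d$, with
$i$ in one residue class modulo $l$. If $l=p$, it is conjugate to $x\mapsto x+1$, and $f$ becomes a polynomial in $x^p-x$. So there are at most
$d^2$ spaces $V$ of binary forms over $\Fbar_p$, each of dimension $\delta\leq g+2$, such that $f$ lies in one of the irreducible varieties
\[
  Y_V\defeq\overline{\{F\circ\gamma:F\in V,\ \gamma\in\GL_2(\Fbar_p)\}} .
\]

Each $V$ is stable under a two-dimensional subgroup of $\GL_2$, so $\dim Y_V\leq\delta+2\leq g+4$. The form $F\circ\gamma$ is linear in $F$ and
homogeneous of degree $d$ in the entries of $\gamma$. Hence $Y_V$ is the closure of a linear image of the affine cone over
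$\PP^{\delta-1}\times\PP^3$, embedded by $\mathcal O(1,d)$. This cone has degree $\binom{\delta+2}{3}d^3\leq d^6$, and passing to the closure of a
linear image does not increase the degree \cite[Lemma~2]{Heintz1983}. Finally, an affine variety $Y$ over $\Fbar_p$ has at most
$\deg(Y)\,p^{\dim Y}$ points with coordinates in $\F_p$ \cite[Proposition~2.3]{HeintzSchnorr1980}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
\emph{Part (1) for $p\geq5$.} This follows from Proposition~\ref{prop:count}.

\emph{Part (1) for $p=3$.} We use trinomials of the shape considered by Miller \cite{Miller1972}:
\[
  f=\begin{cases}x^{2g+1}+x^{g+1}-x&\text{if }3\nmid g,\\ x^{2g+2}+x^{g+1}-1&\text{if }3\mid g.\end{cases}
\]
They are squarefree, since $T^2+T-1$ has distinct nonzero roots in $\Fbar_3$. In the first case the $(i,j)$ entry in \eqref{eq:cartier} is nonzero
exactly when $j\equiv3i-1\pmod g$. In the second it is nonzero exactly when $j\equiv3i\pmod{g+1}$. Either rule defines a permutation of
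$\{1,\dots,g\}$, so $H\neq0$.

\emph{Part (1) for $p=2$.} This case is contained in \cite[Theorem~3]{Zhu2006}. One may take $y^2+y=1/f(x)$ with $f$ irreducible of degree $g+1$.
This curve has genus $g$, and its $2$-rank is $g$ by the Deuring--Shafarevich formula.

\emph{Part (2).} The hypothesis forces $p\geq7$. Then $(p-1)^2(p-2)\geq p^3/2$ and $(p-2)(p-3)/2\geq p^2/5$. So Proposition~\ref{prop:count} gives at
least
\[
  \frac{p^{2g+3}}{2\cdot5^g}=\frac1{10}\Bigl(\frac p5\Bigr)^{g-1}p^{g+4}>(2g+2)^8\,p^{g+4}
\]
polynomials. By Lemma~\ref{lem:aut}, one of them defines a curve without extra automorphisms.
\end{proof}

\section{Optimality and remarks}\label{sec:remarks}

The field in Theorem~\ref{thm:hyp} is as small as possible. For large $p$, the field $\F_{p^2}$ in Theorem~\ref{thm:main} is one step away from this,
and we have not been able to take that step.

\begin{remark}[On prime fields]\label{rem:prime}
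A different choice of weights would not help, even for plane curves. The determinant of the Hasse--Witt matrix of a plane curve of degree $d$ has degree
$(p-1)\binom{d-1}{2}$ in the coefficients, and the discriminant has degree $3(d-1)^2$. There are $\binom{d-1}{2}+3d$ coefficients. For $d>p$ we have
$3(d-1)^2>3d(p-1)$, so every monomial of the product has an exponent that is at least $p$. A hyperelliptic equation leaves more room: it has $2g+3$
coefficients, while the determinant \eqref{eq:cartier} has degree only $g(p-1)/2$.
\end{remark}

\begin{question}\label{ques:plane}
Is there a smooth ordinary plane curve of degree $d$ over $\F_p$ for every $p$ and every $d$? Does the same hold for hypersurfaces in $\PP^n$?
\end{question}

\begin{remark}[On the constant $C(n)$]\label{rem:constant}
In Section~\ref{sec:proof} we counted all vectors supported on the elements adjacent to $u$, although only the standard ones occur. Counting those alone
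would lower $C(n)$ for large $n$. The threshold would still be linear in $p$, with a coefficient of at least $1$.
\end{remark}

\begin{remark}[On the number of examples]\label{rem:density}
The proof of Theorem~\ref{thm:main} gives at least $(q-B)^{\#A}$ suitable forms, where $B$ is the right side of \eqref{eq:threshold}. For fixed $q$ and
growing $d$ this is a vanishing proportion of all forms, and the same is true of the bound in Proposition~\ref{prop:count} for growing $g$. In particular we do
not prove that a positive proportion of the hyperelliptic curves over $\F_p$ is ordinary, as the data in \cite{CEZB2013} suggest.
\end{remark}

\end{document}
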